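\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Convergence of boundary layers]{Boundary layers of chemotaxis models with physical boundary conditions: the sharp rate, uniformly in time and in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemotaxis-consumption system with zero flux for the bacteria and a prescribed boundary value for the oxygen, as the oxygen diffusivity $\ve$ tends to zero. Carrillo, Hong and Wang justified the boundary layer expansion in one dimension, for degenerate and highly compatible data and on a restricted time interval, with an error $O(\ve^{1/4})$ for the density. Hong and Wang then treated non-degenerate data in one dimension. We prove the expansion in every smooth bounded domain of every dimension, for all nonnegative Lipschitz data, without smallness, symmetry or compatibility conditions. The error in both components is $O(\ve^{1/2})$ in $L^\infty$, uniformly for $0<t<\infty$. We also identify the weak limit of the rescaled error and deduce that the rate is optimal. The main tools are De Giorgi estimates for the symmetrized equation and a multiscale entropy estimate for the outer profile.
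\end{abstract}
\maketitle

\section{Introduction}

Aerobic bacteria swim up the gradient of the oxygen that they consume. In a drop of water they therefore gather in a thin layer under the surface. Tuval et al.\ \cite{Tuval} described this by coupling a Keller--Segel system to a fluid. Without the fluid, their model is
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\ve\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
(\nabla u-u\nabla v)\cdot\nu=0,\qquad v=v_*&\text{on }\partial\Omega\times(0,\infty),\\
(u,v)(\cdot,0)=(u_0,v_0)&\text{in }\Omega .
\end{cases}
\end{equation}
Here $u$ is the cell density, $v$ the oxygen concentration, $v_*>0$ the saturation value and $\nu$ the outer normal. When $\ve=0$, the oxygen obeys an ordinary differential equation and cannot keep its boundary value. One thus expects a layer of width $\sqrt\ve$ for small $\ve$.

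Stationary layers are well understood in all dimensions \cite{LWY,LMWY}. The steady state is locally stable in one dimension \cite{HW21}, and radial solutions were constructed in \cite{LW}. The first convergence theorem for the evolution problem is due to Carrillo, Hong and Wang \cite[Theorem 2.2]{CHW}. They take $\Omega=(0,1)$ and $(u_0,v_0)\in H^6\times H^7$, with compatibility conditions that force $u_0$ to vanish on $\partial\Omega$. Up to a time $T_0(v_*)$, they show that the solution is the sum of an outer profile and boundary layer profiles, with errors $O(\ve^{1/4})$ for $u$ and $O(\ve^{1/2})$ for $v$. Hong and Wang \cite{HW24} then treated non-degenerate data by means of corner correctors, and for such data they removed the restriction on the time. Both papers are one-dimensional. The method of \cite{CHW} rests on the anti-derivative of $u$, and the multidimensional problem is left open there.

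In this paper we solve that problem for \eqref{eq}. The expansion holds in any smooth bounded domain, for any nonnegative Lipschitz data, with error $O(\ve^{1/2})$ in both components on the whole half-line $t>0$ (Theorem \ref{thm1}). This rate cannot be improved (Theorem \ref{thm2}).

There are two main difficulties. The first is that the drift $\nabla v$ has size $\ve^{-1/2}$ in the layer. We use the classical substitution $w=ue^{-v}$ (see e.g.\ \cite{FT,CPZ04}), which gives $(e^vw)_t=\nabla\cdot(e^v\nabla w)$. De Giorgi's method for this equation requires control of $v_t$ but not of $\nabla v$, and maximal regularity controls $v_t$ uniformly in $\ve$. The layer acts on $w$ as a boundary source of strength $\sqrt\ve$. For large times the oxygen survives only in the layer, so the feedback between the two errors is small. This gives uniformity in time.

The second difficulty is that the outer problem, with $\ve=0$, must be solved globally for large data in any dimension. Corrias, Perthame and Zaag \cite{CPZ03,CPZ04} found an entropy for it, and obtained weak solutions as well as $L^p$ bounds for small data. We need Lipschitz bounds for large data. We prove them by localizing their entropy and combining it with De Giorgi's expansion of positivity. The key is a Gronwall argument in which $\int_0^tu(x_0,s)\,ds$ plays the role of time at all scales at once.

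Related boundary layer problems, with logarithmic sensitivity or with a fluid and other boundary conditions, are studied in \cite{HouW,Hou,LSW}. For $\ve=1$ and Neumann conditions, Shi, Wang and Yang \cite{SWY} recently proved global regularity in all dimensions. They also localize the entropy, but their argument uses the diffusion of the signal.

Section \ref{sec2} introduces the profiles and states the results. Section \ref{sec3} establishes the regularity of the profiles, and Section \ref{sec4} proves convergence. The appendix collects the linear tools.

\section{Statement of main results}\label{sec2}

Throughout, $\Omega\subset\mathbb R^n$, $n\ge1$, is a bounded connected smooth domain, $v_*>0$, and
\begin{equation}\label{data}
u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\quad v_0\ge0 .
\end{equation}

\noindent{\bf Notation.}
\begin{itemize}
\item $C$ and $c$ are positive constants depending only on $\Omega,v_*,u_0,v_0$. Further dependence is shown by subscripts. Both $A\lesssim B$ and $A=O(B)$ refer to such a constant.
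\item $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, and $\av f_D$ is the mean of $f$ over $D$.
\item $K=\max\{v_*,\|v_0\|_\infty\}$, $\bar u=\av{u_0}_\Omega$, $g(s)=se^s$, $\tau=\tau(t)=t/(1+t)$ and $p=n+3$.
\item For $x_0\in\Ob$ we put $\Omega_R=\Omega_R(x_0)=\Omega\cap B_R(x_0)$, $Q_R=Q_R(x_0,t_0)=\Omega_R\times(t_0-R^2,t_0)$ and $\av f_R=\av f_{\Omega_R}$. A small radius $R_0\le1/2$ is fixed in the appendix.
\item $d\in C^\infty(\Ob)$ is positive in $\Omega$ and equals $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.
\end{itemize}
A \emph{solution} of \eqref{eq} is a nonnegative classical solution in $C^{2,1}(\Ob\times(0,\infty))$ which is bounded on bounded time intervals and tends to $(u_0,v_0)$ in $L^1(\Omega)$ as $t\to0$.

\subsection{Construction of outer- and boundary-layer profiles}
With $w=ue^{-v}$, problem \eqref{eq} reads
\begin{equation}\label{eqw}
(e^vw)_t=\nabla\cdot(e^v\nabla w),\qquad v_t=\ve\Delta v-wg(v),\qquad \partial_\nu w=0,\ \ v=v_*\ \text{ on }\partial\Omega .
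\end{equation}
The outer profile is obtained by setting $\ve=0$:
\begin{equation}\label{outer}
\begin{cases}
(e^{v^I}w^I)_t=\nabla\cdot(e^{v^I}\nabla w^I),\qquad v^I_t=-w^Ig(v^I),\\
\partial_\nu w^I|_{\partial\Omega}=0,\qquad (w^I,v^I)(\cdot,0)=(u_0e^{-v_0},v_0).
\end{cases}
\end{equation}
We put $u^I=w^Ie^{v^I}$. In the variable $z=d/\sqrt\ve$, the leading part of the first equation of \eqref{eqw} is $(e^vw_z)_z=0$, with $w_z=0$ at $z=0$. So $w$ should have no layer at leading order. Accordingly, for each value of the parameter $x\in\Ob$, let $P(x,z,t)$ be the bounded solution of
\begin{equation}\label{P}
P_t=P_{zz}-w^I(x,t)g(P)\quad(z,t>0),\qquad P|_{z=0}=v_*,\qquad P|_{t=0}=v_0(x).
\end{equation}
The boundary layer profiles are
\begin{equation}\label{BL}
v^B(x,z,t)=P(x,z,t)-v^I(x,t),\qquad u^B=u^I\,(e^{v^B}-1).
\end{equation}
For $\Omega=(0,1)$ and $x\in\{0,1\}$ these are the profiles of \cite{CHW}.

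\subsection{Statement of main results}

\begin{theorem}\label{thm1}
Assume \eqref{data}. The profiles \eqref{outer}--\eqref{BL} exist for all $t>0$. There are $\ve_0,C>0$ such that for $0<\ve<\ve_0$ problem \eqref{eq} has a unique solution $(u^\ve,v^\ve)$, and
\begin{align*}
u^\ve(x,t)&=u^I(x,t)+u^B\Big(\bar x,\frac{|x-\bar x|}{\sqrt\ve},t\Big)+\cE_1^\ve(x,t),\\
v^\ve(x,t)&=v^I(x,t)+v^B\Big(\bar x,\frac{|x-\bar x|}{\sqrt\ve},t\Big)+\cE_2^\ve(x,t),
\end{align*}
where $\bar x$ is any point of $\partial\Omega$ nearest to $x$, and
\begin{equation}\label{main}
\sup_{x\in\Ob,\ 0<t<\infty}\big(|\cE_1^\ve|+|\cE_2^\ve|\big)\le C\sqrt\ve .
\end{equation}
\end{theorem}

To describe the remainders, define for $x\in\partial\Omega$
\[
\beta(x,t)=\int_0^\infty(e^{P}-e^{v^I})\,dz,\qquad
m(t)=\int_{\partial\Omega}\beta w^I\,dS=\int_{\partial\Omega}\int_0^\infty u^B\,dz\,dS .
\]

\begin{theorem}\label{thm2}
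Under the same assumptions the following hold.

\emph{(i)} As $\ve\to0$, $\ve^{-1/2}(\cE_1^\ve,\cE_2^\ve)$ converges weakly-$*$ in $L^\infty(\Omega\times(0,\infty))$ to $(u^1,v^1)$. Here $u^1=e^{v^I}w^1+u^Iv^1$, and $(w^1,v^1)$ is the unique bounded pair, with $\nabla w^1\in L^2(\Omega\times(0,T))$ for all $T$, such that
\begin{gather}
v^1_t=-u^Iv^1-v^Iu^1,\qquad v^1(\cdot,0)=0,\label{first1}\\
\int_0^\infty\!\!\!\int_\Omega\big[u^1\varphi_t-e^{v^I}(\nabla w^1+v^1\nabla w^I)\cdot\nabla\varphi\big]
+\int_0^\infty\!\!\!\int_{\partial\Omega}\beta\,(w^I\varphi_t-\nabla w^I\cdot\nabla\varphi)=0\label{first2}
\end{gather}
for all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$.

\emph{(ii)} We have $\int_\Omega\cE_1^\ve(x,t)\,dx=-\sqrt\ve\,m(t)+O(\ve)$, and $m(t)$ has a positive limit as $t\to\infty$. Hence the rate in \eqref{main} is optimal for every choice of data.

\emph{(iii)} If $v_0\le v_*$ on $\partial\Omega$, then $m(t)>0$ for every $t>0$. If in addition $v_0>0$ a.e., then $\liminf_{\ve\to0}\ve^{-1/2}\|\cE_2^\ve\|_{L^\infty(\Omega\times(0,T))}>0$ for every $T>0$.
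\end{theorem}

\begin{remark}\label{rem}
We add some comments on these results.
\begin{itemize}
\item The data need not satisfy either boundary condition, and $u_0$ may or may not vanish on $\partial\Omega$. For the data of \cite{CHW}, Theorem \ref{thm1} replaces $T_0(v_*)$ by $\infty$ and $\ve^{1/4}$ by $\ve^{1/2}$. By (ii) and (iii), the latter is the exact order of $\cE^\ve_1$ at each positive time.
\item On $\partial\Omega$ we obtain $u^\ve=u^Ie^{v_*-v^I}+O(\sqrt\ve)$ for all $t>0$.
\item Let $\Psi>0$ solve $\Psi''=\bar u\,g(\Psi)$, $\Psi(0)=v_*$, $\Psi(\infty)=0$. Theorem \ref{thm1} and Lemmas \ref{lem-outer} and \ref{lem-layer} give
\[
|u^\ve-\bar ue^{\Psi(d/\sqrt\ve)}|+|v^\ve-\Psi(d/\sqrt\ve)|\lesssim\sqrt\ve+e^{-ct}.
\]
\item Formally, \eqref{first2} contains the condition $e^{v^I}\partial_\nu w^1=\operatorname{div}_{\partial\Omega}(\beta\nabla_{\partial\Omega}w^I)-(\beta w^I)_t$. The layer stores cells, and for $n\ge2$ it also conducts them along the boundary.
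\item We do not treat the coupling with a fluid. We also give no rate in (i), whereas in its setting \cite{CHW} gives one for the anti-derivative of the density.
\end{itemize}
\end{remark}

\section{Regularity of the outer/boundary layer profiles}\label{sec3}

In this section we write $(u,v,w)$ for $(u^I,v^I,w^I)$, and $\rho=e^v$.

\begin{lemma}\label{lem-outer}
Problem \eqref{outer} has a unique global solution for which $w$ is continuous on $\Ob\times[0,\infty)$ and bounded in $W^{1,\infty}(\Omega)$ on bounded time intervals. It satisfies $w>0$ for $t>0$, $w\ge c_0>0$ for $t\ge1$, and
\begin{gather}
w+|\nabla w|+|\nabla v|\le C,\qquad v+|w-\bar u|\lesssim e^{-ct},\label{out1}\\
|w(x,t)-w(x,s)|\lesssim|t-s|^{1/2},\qquad |w_t|\lesssim\tau^{-1},\qquad
\sup_{t\ge0}\|\sqrt\tau\,D^2w\|_{L^p(\Omega\times(t,t+1))}\le C.\label{out2}
\end{gather}
\end{lemma}

The first equation of \eqref{outer} is equivalent to
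\begin{equation}\label{nondiv}
w_t-\Delta w=\nabla v\cdot\nabla w+g(v)w^2,
\end{equation}
and the second determines $v$ from $w$. By \eqref{heat}, Duhamel's formula is a contraction for short times in the norm $\sup_t\|w\|_{W^{1,\infty}}$. This gives a unique solution on a maximal interval $[0,T_{\max})$, and $T_{\max}<\infty$ only if that norm blows up. For positive times $w$ is locally in $W^{2,1}_p$. By the maximum principle $w>0$ for $t>0$, and $\min w(\cdot,t)$ is nondecreasing. Moreover
\begin{equation}\label{super}
1\le\rho\le e^K,\qquad\rho_t\le0,\qquad \rho w_t-\nabla\cdot(\rho\nabla w)=\rho\,uv\,w\ge0 .
\end{equation}

\subsection{Boundedness of the outer density}
In this subsection all times are less than $T_{\max}$. Restarting at a small positive time, we may assume that $u_0>0$ on $\Ob$. We decrease $R_0$ so that $2R_0^2<T_{\max}$. Then $u\le C$ for $t\le2R_0^2$. Put $U(x,t)=\int_0^tu(x,s)\,ds$, so that $v=v_0e^{-U}$.

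Fix $x_0\in\Ob$; no constant will depend on it. For $R\le R_0$ let $\eta=(1-|x-x_0|/R)_+$ and
\begin{gather*}
k_R(t)=\frac{\av{\eta^4u}_R}{\av{\eta^4}_R},\qquad
I_R(t)=R^2\Big\langle\frac{|\nabla u|^2}u+u|\nabla v|^2\Big\rangle_R,\qquad
G_R(t)=\inf_{a\ge0}\av{|\sqrt u-a|}_R^2,\\
E(R,t)=\sup_{s\le t}R^2\av{|\nabla v(s)|^2}_R+\int_0^tI_R\,ds .
\end{gather*}
We drop the index $R$ when it is clear. Let $\xi=\sqrt u-\sqrt k$ and $q=2+1/n$. The number $\sqrt k$ differs from the $\eta^4$-weighted mean of $\sqrt u$ by at most the weighted standard deviation. So the Sobolev--Poincar\'e inequality gives the first of the bounds
\begin{equation}\label{basic}
\av{|\xi|^q}_R^{2/q}\lesssim I,\qquad \av u_R\lesssim k+I,\qquad |k'|\lesssim R^{-2}(kI)^{1/2}.
\end{equation}
The second follows from the first. The third follows by testing $u_t=\nabla\cdot(\nabla u-u\nabla v)$ with $\eta^4$.

We begin with a local form of the entropy inequality of \cite{CPZ03}.

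\begin{lemma}\label{lem-ent}
For $R\le R_0$ and $\delta\in(0,1)$ we have $E(R,t)\lesssim R^{2-n}$ and
\begin{equation}\label{cacc}
E(R/2,t)\le\delta E(R,t)+CR^2+C_\delta\int_0^t\min\{k_R,G_R\}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla v=e^{-U}\nabla v_0-v\nabla U$ and $\partial_t(\frac12v|\nabla U|^2)=v\nabla U\cdot\nabla u-\frac12uv|\nabla U|^2$. By the definition of $k$, the derivative of $\av{\eta^4u\log(u/k)}$ is $\av{\eta^4u_t\log(u/k)}$. Hence
\begin{multline*}
\frac d{dt}\Big\langle\eta^4\Big(u\log\frac uk+\frac v2|\nabla U|^2\Big)\Big\rangle
+\Big\langle\eta^4\Big(\frac{|\nabla u|^2}u+\frac{uv}2|\nabla U|^2\Big)\Big\rangle\\
=\av{\eta^4e^{-U}\nabla v_0\cdot\nabla u}-4\Big\langle\eta^3\log\frac uk\;\nabla\eta\cdot(\nabla u-u\nabla v)\Big\rangle .
\end{multline*}
Note that $|\nabla v|^2\lesssim v|\nabla U|^2+e^{-2U}$ and $\int_0^tue^{-2U}ds\le\frac12$. Also $\av{\eta^4u\log(u/k)}$ is nonnegative by Jensen's inequality and is bounded at $t=0$. Young's inequality thus yields
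\begin{equation}\label{ent1}
E(R/2,t)\lesssim R^2+\int_0^t\av{\eta^2u\log^2(u/k)}_R\,ds .
\end{equation}
The same computation on $\Omega$, with $\eta\equiv1$, gives $E(R,t)\lesssim R^{2-n}$.

Let $X=\av{\eta^4\xi^2}$, so that $X\lesssim\min\{k,I\}$. We have the elementary inequality
\[
u\log^2(u/k)\lesssim\xi^2+k^{1/2-q/4}|\xi|^{1+q/2}.
\]
By the Cauchy--Schwarz inequality, \eqref{basic} and $2<q<4$,
\[
\av{\eta^2u\log^2(u/k)}\lesssim X^{1/2}I^{1/2}+k^{1/2-q/4}X^{1/2}I^{q/4}\lesssim X^{1-q/4}I^{q/4}\le\delta I+C_\delta X .
\]
Finally, interpolation between $L^1$ and $L^q$ gives $X\lesssim\av{(\sqrt u-\av{\sqrt u})^2}\le\delta'I+C_{\delta'}G$ for every $\delta'>0$. Inserting these bounds in \eqref{ent1} proves \eqref{cacc}.
\end{proof}

The next lemma is a Harnack inequality with the dissipation as error term. For $t\ge2R^2$ put
\[
\kappa(t)=\max_{[t-R^2,t]}k_R,\qquad \omega(t)=\inf_{\Omega_R}u(\cdot,t),\qquad
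J(t)=\frac1R\int_{t-2R^2}^t\frac{I_R(s)}{\sqrt{t-s}}\,ds .
\]
Then
\begin{equation}\label{J}
\omega(t)\le u(x_0,t),\qquad R^{-2}\int_{t-2R^2}^tI\,ds\le\sqrt2\,J(t),\qquad\int_{2R^2}^tJ\,ds\le3E(R,t).
\end{equation}

\begin{lemma}\label{lem-har}
For $R\le R_0$, $t\ge2R^2$ and $\delta\in(0,1)$ we have $\kappa(t)\le\delta J(t)+C_\delta\,\omega(t)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} \emph{Expansion of positivity} (De Giorgi's argument, cf.\ \cite{LSU}). We claim that there is $\vartheta\in(0,1)$ with the following property. Let $\lambda,\sigma\in(0,1)$, let $D=\Omega_{\lambda R}(x_1)\subset\Omega_R$, and let $\sigma R^2\le t-s\le2R^2$. If $w(\cdot,s)\ge\ell>0$ on $D$ outside a set of measure at most $\vartheta|D|$, then $w(\cdot,t)\ge c_{\lambda,\sigma}\ell$ on $\Omega_R$.

Let $\ell_j=2^{-j}\ell$ and $Y_j=(\ell_j-w)_+$. By \eqref{super}, for any spatial cut-off $\zeta$,
\begin{equation}\label{en}
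\frac d{dt}\int_\Omega\rho Y_j^2\zeta^2+\int_\Omega\rho|\nabla Y_j|^2\zeta^2\le4\int_\Omega\rho Y_j^2|\nabla\zeta|^2 .
\end{equation}
Put $\gamma_0=\min\{\vartheta\lambda^2,\sigma\}$, and choose $\gamma\in[\gamma_0/2,\gamma_0]$ so that $t-s$ is an integer multiple of $\gamma R^2$. Let $D'=\Omega_{\lambda R/2}(x_1)$. By \eqref{en}, $\int_{D'}Y_0^2\le C\vartheta\ell^2|D'|$ at all times in $[s,s+\gamma R^2]$. We fix $\vartheta$ so small that $w\ge\ell/2$ on at least half of $D'$ at these times.

Let $\mathcal C=\Omega_{2R}\times(s,s+\gamma R^2)$, and let $a_j$ be the fraction of $\mathcal C$ on which $w<\ell_j$. By \eqref{en}, $\iint_{\mathcal C}|\nabla Y_j|^2\lesssim\ell_j^2R^n$. For $j\ge1$ the function $\min\{Y_j,\ell_{j+1}\}$ vanishes on half of $D'$ at each time. The $L^1$ Poincar\'e inequality on $\Omega_{2R}$ and the Cauchy--Schwarz inequality therefore give
\[
a_{j+1}^2\le C_{\lambda,\sigma}(a_j-a_{j+1}),\qquad\text{and hence}\qquad ja_{j+1}^2\le C_{\lambda,\sigma}.
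\]
Apply Lemma \ref{lem-DG} to $\ell_j-w$, with $H=0$ and radius $\sqrt\gamma R$. For a large $j=j(\lambda,\sigma)$ we get $w(\cdot,s+\gamma R^2)\ge\ell_j/2$ on $\Omega_R$. The claim follows after at most $4/\gamma_0$ repetitions.

{\bf Step 2.} We show that, for $\delta',\sigma\in(0,1)$,
\begin{equation}\label{lag}
k(s)\le\delta'I(s)+C_{\delta',\sigma}\,\omega(t)\qquad\text{if }\sigma R^2\le t-s\le2R^2 .
\end{equation}
We work at time $s$ and may assume that $I\le k/\delta'$. By \eqref{basic}, the set $\{\eta\le\lambda\}$ contributes at most $C\lambda^4k/\delta'$ to $k$. Cover $\Omega_{(1-\lambda)R}$ with bounded overlap by sets $D_i=\Omega_{\lambda R}(x_i)\subset\Omega_R$. Let $y_i$ and $e_i^2$ be the mean and the variance of $\sqrt u$ on $D_i$. If $\lambda$ is small in terms of $\delta'$, then
\[
\sum|D_i|(y_i^2+e_i^2)\ge ck|\Omega_R|,\qquad\sum|D_i|e_i^2\le C\lambda^2k|\Omega_R|/\delta' ,
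\]
the latter by Poincar\'e's inequality. After decreasing $\lambda$, some $i$ must satisfy $y_i^2\ge4e_i^2/\vartheta+c'k$, with $c'>0$ a small constant. By Chebyshev's inequality, $\sqrt u\ge y_i/2$ on $D_i$ outside a set of measure at most $\vartheta|D_i|$. Since $w\le u\le e^Kw$, Step 1 gives \eqref{lag}.

{\bf Step 3.} Let $\sigma\le1/2$, $s\in[t-R^2,t]$ and $s'\in[s-2\sigma R^2,s-\sigma R^2]$. By \eqref{basic}, $|(\sqrt k)'|\lesssim R^{-2}\sqrt I$, so $k(s)\le2k(s')+C\sigma J(t)$. Use \eqref{lag} at $s'$ and average over $s'$. This gives
\[
\kappa(t)\le C(\sigma+\delta'/\sigma)J(t)+C_{\delta',\sigma}\,\omega(t).
\]
It remains to choose first $\sigma$ and then $\delta'$ small.
\end{proof}

\begin{lemma}\label{lem-decay}
For all $R\le R_0$,
\begin{equation}\label{crit}
E(R,t)+\int_0^tk_R\,ds\lesssim1+U(x_0,t).
\end{equation}
Moreover, there is $\alpha\in(0,1)$ such that $U(x_0,t_0)\le N$ implies $E(R,t_0)\le C_NR^\alpha$.
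\end{lemma}

\begin{proof}
By Lemma \ref{lem-har} and \eqref{J}, $\int_0^tk_R\le CR^2+3\delta E(R,t)+C_\delta U(x_0,t)$. With \eqref{cacc} this gives
\[
E(R/2,t)\le\tfrac12E(R,t)+C(1+U(x_0,t)).
\]
Since $E(R,t)\le C$ for $R\in[R_0/2,R_0]$, iteration proves \eqref{crit}.

Now let $2R^2\le t\le t_0$, and write $E=E(R,t)$, so that $E\le C_N$. We first estimate the chemotactic flux. For $L\ge2$ and any $\lambda\in(0,1)$, the fraction of $\Omega_R$ on which $u>L^2k$ is at most $C\lambda+\lambda^{-4}L^{-2}$. It therefore tends to zero uniformly as $L\to\infty$. On this set $u\le4\xi^2$. So \eqref{basic} and H\"older's inequality give $\av{u\mathbf 1_{\{u>L^2k\}}}_R\le\delta^2I$ for $L=L(\delta)$. Consequently
\begin{equation}\label{flux}
R\av{u|\nabla v|}_R(s)\le\delta I(s)+C_\delta\,\kappa(t)E^{1/2}\qquad\text{for }s\in[t-R^2,t].
\end{equation}

On $Q_R=Q_R(x_0,t)$ write $u=u_1+u_2$, where
\[
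u_1(s)=-\int_{t-R^2}^se^{(s-s')\Delta}\nabla\cdot(\mathbf 1_{\Omega_R}u\nabla v)(s')\,ds'
\]
and $e^{s\Delta}$ is the Neumann semigroup on $\Omega$. By \eqref{heat} and \eqref{flux},
\[
\av{|u_1(t)|}_R+\av{|u_1|}_{Q_R}\lesssim\delta J+C_\delta\kappa E^{1/2}.
\]
The function $u_2$ solves the heat equation in $Q_R$, with the Neumann condition on $\partial\Omega\cap B_R$. Also $\av{|u-k(t)|}_{Q_R}\lesssim J+(\kappa J)^{1/2}$ by \eqref{basic}. Apply \eqref{caloric} to $u_2-k(t)$, and let $a=\max\{u_2(x_0,t),0\}$. For $\theta\le1/2$ we obtain
\[
\av{|u(t)-a|}_{\theta R}\le C\theta\big(J+(\kappa J)^{1/2}\big)+C\theta^{-n}\big(\delta J+C_\delta\kappa E^{1/2}\big).
\]
Take $\delta=\theta^{n+1}$. In the first term we use $\kappa\lesssim J+\omega$. In the last term we use Lemma \ref{lem-har} with a parameter that is small in terms of $\theta$ and $N$. The result is
\[
\av{|u(t)-a|}_{\theta R}\le C\theta J+\sqrt\omega\,\big(C\theta\sqrt J+C_{\theta,N}\sqrt{\omega E}\big),
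\]
with $C$ independent of $\theta$ and $N$. On $\Omega_R$ we have both $|\sqrt u-\sqrt a|\le|u-a|^{1/2}$ and $|\sqrt u-\sqrt a|\le|u-a|/\sqrt\omega$. Use the former if the first term on the right is the larger one, and the latter otherwise. In either case
\begin{equation}\label{Gdecay}
G_{\theta R}(t)\le C\theta J(t)+C_{\theta,N}\,u(x_0,t)E(R,t).
\end{equation}

For $t\le2R^2$ we simply have $G_{\theta R}\le C$. Apply \eqref{cacc} with radius $\theta R$ and $\delta=1/4$, insert \eqref{Gdecay}, and fix $\theta$ small. For all $t\le t_0$ this gives
\[
E(\theta R/2,t)\le\tfrac14E(\theta R,t)+\tfrac18E(R,t)+CR^2+A\int_0^tu(x_0,s)E(R,s)\,ds,
\]
where $A=A(N)$. Let $\tilde E(R)=\sup_{t\le t_0}e^{-8AU(x_0,t)}E(R,t)$. Since $U_t=u$,
\[
\tilde E(\theta R/2)\le\tfrac14\tilde E(\theta R)+\tfrac14\tilde E(R)+CR^2 .
\]
Choose $\alpha\in(0,1)$ with $2^\alpha+(2/\theta)^\alpha\le3$. As $\tilde E\le C_N$ by \eqref{crit}, induction over dyadic ranges of radii gives $\tilde E(R)\le C_NR^\alpha$. Finally $E(R,t_0)\le e^{8AN}\tilde E(R)$.
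\end{proof}

\begin{lemma}\label{lem-sup}
We have $u\le C$ on $\Omega\times(0,T_{\max})$.
\end{lemma}

\begin{proof}
Let $r\le R_0$ and $t_0\ge r^2$. We first note that
\begin{equation}\label{mv}
uv\le r^{-2}\text{ on }Q_r(x_0,t_0)\quad\Longrightarrow\quad u(x_0,t_0)\lesssim\av u_{Q_r}.
\end{equation}
Indeed, by \eqref{super}, Lemma \ref{lem-DG} applies to $w$ on subcylinders of radius $r'$, with $H=Cw/r'$. Put $M(s)=\sup_{Q_s}w$. For $r/2\le s<s'\le r$ we get
\[
M(s)\le C\Big(\frac r{s'-s}\Big)^{\frac{n+2}p}M(s')^{1-\frac1p}\av w_{Q_r}^{\frac1p}
\le\frac12M(s')+C\Big(\frac r{s'-s}\Big)^{n+2}\av w_{Q_r}.
\]
The usual iteration over $s$ gives \eqref{mv}.

Now let $T<T_{\max}$, and let the maximum of $uv$ over $\Ob\times[0,T]$ be attained at $(x_0,t_0)$. Suppose that it is large, and call it $r^{-2}$. Then $r\le R_0$ and $t_0>2R_0^2$. By \eqref{mv} and \eqref{basic},
\begin{equation}\label{one}
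1=r^2(uv)(x_0,t_0)\lesssim e^{-U(x_0,t_0)}\int_{t_0-r^2}^{t_0}(k_r+I_r)\,ds .
\end{equation}
By \eqref{crit} the right side is at most $Ce^{-U}(1+U)$. Hence $U(x_0,t_0)\le C$, and Lemma \ref{lem-decay} gives $E(r,t_0)\lesssim r^\alpha$. By \eqref{basic} and \eqref{crit}, for $s\le t_0$,
\[
r^2k_r(s)\lesssim r^2+\Big(\int_0^{t_0}k_r\Big)^{1/2}E(r,t_0)^{1/2}\lesssim r^{\alpha/2}.
\]
So \eqref{one} gives $1\lesssim r^{\alpha/2}$. Thus $uv\le C$, independently of $T$. Now \eqref{mv} with a fixed radius and conservation of mass bound $u$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-outer}}
We return to the original initial time. Fix $t_1\in(0,\min\{1,T_{\max}\})$ with $w(t_1)\in W^{2,p}$. Then $w\ge c_0>0$ for $t\ge t_1$, and $v\le K\exp(-\int_0^tw)\lesssim e^{-ct}$. Since $\nabla v_t=-wg'(v)\nabla v-g(v)\nabla w$ and $g'\ge1$,
\begin{equation}\label{gradv}
|\nabla v(x,t)|\lesssim e^{-ct}\Big(1+\int_0^t|\nabla w(x,s)|\,ds\Big).
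\end{equation}
Let $A(t)=\int_{t_1}^t\|w\|_{W^{2,p}}^p$. By Lemma \ref{lem-sup} and the Gagliardo--Nirenberg inequality, $\|\nabla w\|_{2p}^{2p}\lesssim\|w\|_{W^{2,p}}^p$. Maximal regularity for \eqref{nondiv}, Young's inequality and \eqref{gradv} give
\[
A(t)\lesssim1+t+\int_{t_1}^t\|\nabla v\|_{2p}^{2p}\,ds\lesssim1+t+\int_{t_1}^te^{-cs}A(s)\,ds .
\]
Hence $A(t)\lesssim1+t$. As $p>n$, \eqref{gradv} now shows that $|\nabla v|\le C$. Duhamel's formula on short intervals and \eqref{heat} then give $|\nabla w|\le C$. So $T_{\max}=\infty$, and the right side of \eqref{nondiv} is bounded. By \eqref{heat} and maximal regularity we obtain the first and third bounds in \eqref{out2}. The third also holds with $w_t$ in place of $D^2w$.

Let $Y$ be a forward difference quotient of $w$ in time. As $\nabla v_t$ is bounded, \eqref{nondiv} gives $\rho Y_t-\nabla\cdot(\rho\nabla Y)=O(1+|Y|)$. Lemma \ref{lem-DG}, applied to $\pm Y$ with $R=R_0\sqrt\tau$, yields
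\[
|w_t|\lesssim1+\av{|w_t|^p}_{Q_R}^{1/p}\lesssim\tau^{-\frac12-\frac{n+2}{2p}}\le\tau^{-1}.
\]

Finally, testing \eqref{super} with $w-\bar u$ gives $\frac d{dt}\int\rho(w-\bar u)^2+\int|\nabla w|^2\lesssim e^{-ct}$. Conservation of mass gives $\int\rho(w-\bar u)=O(e^{-ct})$. By Poincar\'e's inequality $\|w-\bar u\|_2$ decays exponentially. Since $|\nabla w|\le C$, so does $\|w-\bar u\|_\infty$. \qed

\subsection{The boundary layer profile}

\begin{lemma}\label{lem-layer}
Problem \eqref{P} has a unique bounded solution. It satisfies $0\le P\le K$, $|P-\Psi|\lesssim e^{-ct}$ with $\Psi$ as in Remark \ref{rem}, and
\begin{equation}\label{layer}
|v^B|+|\nabla_xv^B|+\sqrt\tau\,|v^B_z|+\tau\big(|v^B_t|+|v^B_{zz}|\big)\lesssim e^{-cz/\sqrt\tau},\qquad|\nabla_xP_z|\lesssim\tau^{-1/2}.
\end{equation}
The bounds on $x$-derivatives are meant as Lipschitz bounds.
\end{lemma}

\begin{proof}
Existence and uniqueness are standard, since $0$ and $K$ are a subsolution and a supersolution. The function $v^B$ vanishes at $t=0$, equals $v_*-v^I$ at $z=0$, and solves
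\[
v^B_t-v^B_{zz}+av^B=0,\qquad w^I(x,t)\le a\le C.
\]
For $x\ne x'$, the quotient $Y=(v^B(x,\cdot)-v^B(x',\cdot))/|x-x'|$ has zero initial values and bounded boundary values. By \eqref{out1} it solves
\[
Y_t-Y_{zz}+\tilde aY=O\big(|v^B(x,\cdot)|+|v^B(x',\cdot)|\big),\qquad \tilde a\ge w^I(x,t).
\]
We compare first $v^B$ and then $Y$ with $\pm C(1+t)\operatorname{erfc}(z/2\sqrt t)$ for $t\le1$. For $t\ge1$ we compare with $\pm Ce^{-\gamma z}$, where $\gamma^2=\min\{1/4,c_0/2\}$. This bounds $v^B$ and $\nabla_xv^B$.

By Lemma \ref{lem-outer}, $w^I$ and $v^I_t$ are uniformly H\"older continuous in $t$. Interior and boundary $L^p$ and Schauder estimates on cylinders of radius $\sqrt\tau/2$ therefore bound $v^B_z$, $v^B_{zz}$ and $v^B_t$. The difference $P(x,\cdot)-P(x',\cdot)$ vanishes at $z=0$, is $O(|x-x'|)$, and solves a heat equation with source $O(|x-x'|)$. The gradient estimate on the same cylinders gives the last bound in \eqref{layer}.

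Finally, $P-\Psi$ vanishes at $z=0$. For $t\ge1$ it solves a heat equation with absorption at least $c_0$ and source $(\bar u-w^I)g(\Psi)=O(e^{-ct})$. Hence it decays exponentially.
\end{proof}

\section{Convergence of boundary layers}\label{sec4}

\subsection{Reformulation of the problem}
Since $P$ is only known to be Lipschitz in $x$, we smooth it at the scale of the layer. Let $\chi\ge0$ be a standard mollifier, and let $\pi$ be a Lipschitz retraction of a neighborhood of $\Ob$ onto $\Ob$. For small $\ve$ put
\[
h=\sqrt{\ve\tau},\qquad\cL=e^{-cd/h},\qquad f^h(x,z,t)=\int\chi(y)f(\pi(x-hy),z,t)\,dy,
\]
with $c$ from \eqref{layer}. Define
\[
\tilde P(x,t)=P(x,d/\sqrt\ve,t),\qquad v^A(x,t)=P^h(x,d/\sqrt\ve,t),\qquad\rho^I=e^{v^I}.
\]
Then $0\le v^A\le K$, $v^A=v_*$ on $\partial\Omega$, and $|v^A-\tilde P|\lesssim h$.

To avoid the incompatibility at $t=0$, we fix $\delta\in(0,1)$ and solve \eqref{eqw} for $t>\delta$ with $(w,v)=(w^I,v^A)$ at $t=\delta$. These data satisfy both boundary conditions. A standard contraction argument gives a solution in $W^{2,1}_p$, classical for $t>\delta$, with $w\ge0$ and $0\le v\le K$. It continues as long as $w$ stays bounded. Indeed, $v$ then stays bounded in $W_p^{2,1}$, and so does $w$, because
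\begin{equation}\label{weps}
w_t-\Delta w-\nabla v\cdot\nabla w=-v_tw .
\end{equation}
Extend $(w,v)$ by $(w^I,v^A)$ for $t<\delta$, and set
\[
W=w-w^I,\qquad V=v-v^A,\qquad\rho=e^v,\qquad\cR=v^A_t-\ve\Delta v^A+w^Ig(v^A).
\]
For $t>\delta$ we have
\begin{align}
(\rho W)_t-\nabla\cdot(\rho\nabla W)&=-\big((\rho-\rho^I)w^I\big)_t+\nabla\cdot\big((\rho-\rho^I)\nabla w^I\big),\label{W}\\
V_t-\ve\Delta V+aV&=-Wg(v^A)-\cR,\label{V}
\end{align}
where $a=w\int_0^1g'(v^A+sV)\,ds\ge w$. On $\partial\Omega$ we have $\partial_\nu W=0$ and $V=0$.

\begin{proposition}\label{prop}
There are $\ve_0,C>0$, independent of $\delta$, such that for $\ve<\ve_0$ this solution is global and, for all $t>0$,
\begin{equation}\label{propest}
\|W(t)\|_\infty\le C\sqrt\ve,\qquad\|V(t)\|_\infty\le C\sqrt{\ve\tau},\qquad
\|W(t)\|_2^2+\int_0^t\|\nabla W\|_2^2\le C\ve(\sqrt t+t).
\end{equation}
\end{proposition}

\subsection{A priori estimates}
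\subsubsection{Estimates on the error terms}

\begin{lemma}\label{lem-err}
We have
\begin{equation}\label{res}
|\cR|\lesssim\sqrt{\ve/\tau},\qquad|v^A-v^I|+\tau|v^A_t-v^I_t|\lesssim\cL+h .
\end{equation}
There is $H_0\ge0$ with $\sup_t\|H_0\|_{L^p(\Omega\times(t,t+1))}\le C$ such that, for a.e.\ $t$ and all $\varphi\in H^1(\Omega)$,
\begin{gather}
\int_\Omega\cL|\varphi|\lesssim h\int_\Omega(|\nabla\varphi|+|\varphi|),\label{trace}\\
\Big|\int_\Omega(e^{v^A}-\rho^I)\nabla w^I\cdot\nabla\varphi\Big|\le\sqrt\ve\int_\Omega H_0|\nabla\varphi| .\label{null}
\end{gather}
\end{lemma}

\begin{proof}
Note that $|h'|\le h/\tau=\ve/h=\sqrt{\ve/\tau}$. Also $(1-|\nabla d|^2)\cL=O(h)$, because $|\nabla d|=1$ near $\partial\Omega$. By \eqref{layer}, $v^A_t=(P_t)^h+O(|h'|)$ and
\[
\ve\Delta v^A=|\nabla d|^2(P_{zz})^h+\sqrt\ve\,\Delta d\,(P_z)^h+2\sqrt\ve\,\nabla d\cdot\nabla_x(P_z)^h+\ve\Delta_xP^h=(P_{zz})^h+O(\sqrt{\ve/\tau}).
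\]
Moreover $(P_t-P_{zz})^h=-(w^Ig(P))^h=-w^Ig(v^A)+O(h)$. This bounds $\cR$. The second bound in \eqref{res} follows from \eqref{layer}, since $v^I$ and $v^I_t$ are Lipschitz in $x$.

For \eqref{trace}, write $|\nabla d|^2\cL=(h/c)\nabla d\cdot\nabla(1-\cL)$ and integrate by parts. There is no boundary term, since $\cL=1$ on $\partial\Omega$.

In \eqref{null} we may replace $e^{v^A}-\rho^I$ by $b=e^{\tilde P}-\rho^I$, as the difference is $O(h)$. We use an antisymmetric matrix, as is done for flux correctors in homogenization \cite{JKO}. Let
\[
\Theta=\sqrt\ve\int_0^{d/\sqrt\ve}(e^{P}-\rho^I)\,dz,\qquad A_{ij}=\partial_id\,\partial_jw^I-\partial_iw^I\partial_jd .
\]
By \eqref{layer}, $|\Theta|\lesssim h$ and $\nabla\Theta=b\nabla d+O(h)$. Also $|b|\lesssim\cL\lesssim h/d$. Summing over repeated indices, we find
\[
b\,\nabla w^I\cdot\nabla\varphi=\partial_i\Theta\,A_{ij}\,\partial_j\varphi+b\,(\nabla d\cdot\nabla w^I)(\nabla d\cdot\nabla\varphi)+O(h)|\nabla\varphi| .
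\]
Since $\Theta=0$ on $\partial\Omega$ and $A$ is antisymmetric, $\int\partial_i\Theta A_{ij}\partial_j\varphi=-\int\Theta\,\partial_iA_{ij}\,\partial_j\varphi$. Hence \eqref{null} holds with
\[
H_0=C\sqrt\tau\,\big(1+|D^2w^I|+|\nabla d\cdot\nabla w^I|/d\big).
\]
As $\nabla d\cdot\nabla w^I=0$ on $\partial\Omega$, Hardy's inequality and \eqref{out2} bound $H_0$.
\end{proof}

\subsubsection{Estimates on the remainders}
Until the end of the proof of Proposition \ref{prop} we work on an interval $(0,T)$ on which
\begin{equation}\label{apriori}
|W|\le\min\{1,c_0/2\}.
\end{equation}
No constant depends on $T$, $\delta$ or $\ve$. With a sufficiently small fixed $c>0$, put
\begin{gather*}
\mu(t)=\sup_{s\le t}\|W(s)\|_\infty,\qquad
\Lambda(t)=\sqrt\ve+\ve^{\frac1{2p}}\mu(t)+\Big(\int_0^te^{-cs}\mu(s)^p\,ds\Big)^{1/p},\\
B=\sqrt{\ve/\tau}+|V|/\tau+|V_t|+e^{-ct}|W|,\qquad F=\sqrt\ve H_0+|V| .
\end{gather*}
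Both $\mu$ and $\Lambda$ are nondecreasing.

\begin{lemma}\label{lem-V}
With $\tau=\tau(t)$ and $\Lambda=\Lambda(t)$, we have
\begin{gather}
\|V(t)\|_\infty\lesssim\sqrt{\ve\tau}+\tau\mu(t),\qquad\|V(t)\|_p\lesssim\sqrt\tau\,\Lambda,\label{V1}\\
\Big(\frac1\tau\int_{t-\tau/2}^t\|B\|_p^p\Big)^{1/p}\lesssim\frac\Lambda{\sqrt\tau},\qquad
\int_{(t-1)_+}^t\|B\|_p\lesssim\sqrt\tau\,\Lambda,\qquad\int_{(t-1)_+}^t\|F\|_p^p\lesssim\Lambda^p .\label{V2}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be the right side of \eqref{V}, extended by zero for $t<\delta$. By \eqref{out1} and \eqref{res}, $g(v^A)\lesssim e^{-ct}+\cL+h$. Since $\|\cL\|_p\lesssim\ve^{1/(2p)}$,
\[
\|f\|_\infty\lesssim\sqrt{\ve/\tau}+\mu,\qquad\|f\|_p\lesssim\sqrt{\ve/\tau}+(e^{-ct}+\ve^{\frac1{2p}})\mu .
\]
By \eqref{apriori} we have $0\le a\le C$, and $a\ge c_0/2$ for $t\ge1$. Hence $\|V(t)\|_r\lesssim\int_0^te^{-c(t-s)}\|f(s)\|_r\,ds$ for $r=p$ and $r=\infty$. With H\"older's inequality this gives \eqref{V1}.

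On $(t-3\tau/4,t)$ the function $\tau(s)$ is comparable to $\tau(t)$. Apply \eqref{maxreg} to $V$ times a cut-off in time. This gives
\[
\int_{t-\tau/2}^t\|V_t\|_p^p\lesssim\int_{t-3\tau/4}^t\big(\|f\|_p^p+\tau^{-p}\|V\|_p^p\big)\lesssim\tau^{1-p/2}\Lambda^p ,
\]
and the first bound in \eqref{V2} follows. The second follows by summing over the intervals $(t_{j+1},t_j)$, where $t_0=t$ and $t_{j+1}=t_j-\tau(t_j)/2$; near zero the sum is geometric. The third follows from \eqref{V1} and the bound on $H_0$.
\end{proof}

\begin{lemma}\label{lem-W}
We have $\mu(t)\lesssim\Lambda(t)$ and $\|W(t)\|_2^2+\int_0^t\|\nabla W\|_2^2\lesssim(\sqrt t+t)\Lambda(t)^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-outer}, $|w^I_t|\lesssim1/\tau$ and $|\rho^I_t|\lesssim e^{-ct}$. Together with \eqref{res} and \eqref{apriori}, this gives
\[
\big|\big((\rho-\rho^I)w^I\big)_t\big|+|\rho_tW|\lesssim\tau^{-1}\cL+B .
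\]
So \eqref{W} and \eqref{null} imply, for all $\varphi\in H^1(\Omega)$,
\begin{equation}\label{weak}
\Big|\int_\Omega(\rho W_t\varphi+\rho\nabla W\cdot\nabla\varphi)\Big|+\int_\Omega|\rho_tW\varphi|
\lesssim\int_\Omega(\tau^{-1}\cL+B)|\varphi|+\int_\Omega F|\nabla\varphi| .
\end{equation}
This is trivially true for $t<\delta$ as well. Fix $(x_0,t)$. Let $R=R_0\sqrt{\tau(t)}$, $\mu=\mu(t)$ and $\Lambda=\Lambda(t)$.

{\bf Step 1.} \emph{Reduction to $L^2$.} By \eqref{weak} and \eqref{trace}, Lemma \ref{lem-DG} applies to $\pm W$ on $Q_R(x_0,t)$ with $H=C(\sqrt\ve/R+RB+F)$. By \eqref{V2},
\[
R\av{H^p}_{Q_R}^{1/p}\lesssim\sqrt\ve+R^{1-\frac np}\Lambda+R^{1-\frac{n+2}p}\Lambda\lesssim\Lambda .
\]
Hence
\begin{equation}\label{loc}
|W(x_0,t)|\lesssim\av{W^2}_{Q_R}^{1/2}+\Lambda .
\end{equation}

{\bf Step 2.} \emph{The case $t\le1$.} Take $\varphi=W\psi$ in \eqref{weak}, with $\psi=e^{-|x-x_0|/R}$. By \eqref{trace} and Young's inequality, for $s\le t$,
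\[
\frac d{ds}\int\rho W^2\psi\lesssim R^{-2}\int\rho W^2\psi+\mu\Big(R^{n-1}\sqrt{\ve/s}+R^{n-\frac np}\|B\|_p\Big)+\int F^2\psi .
\]
Here $t\lesssim R^2$. By \eqref{V2}, the time integral of the middle term is at most $CR^n\mu\Lambda$. That of the last term is at most $CR^{(n+2)(1-2/p)}\Lambda^2\le CR^n\Lambda^2$. Gronwall's inequality gives
\begin{equation}\label{L2}
\av{W^2}_{Q_R}\lesssim\mu\Lambda+\Lambda^2 .
\end{equation}

{\bf Step 3.} \emph{The case $t\ge1$.} Taking $\varphi=W$ gives, for any $t$ and all $s\le t$,
\begin{equation}\label{glob}
\frac d{ds}\int\rho W^2+\int|\nabla W|^2\lesssim\mu\big(\sqrt{\ve/\tau(s)}+\|B\|_1\big)+\|F\|_2^2 .
\end{equation}
By \eqref{V2} and $p\ge4$, the integral of the right side over $((s-1)_+,s)$ is at most $C\sqrt{\tau(s)}(\mu\Lambda+\Lambda^2)$.

The quantity $\int(\rho w-\rho^Iw^I)$ is $O(\sqrt\ve)$ up to time $\delta$ and is constant afterwards. Also $\|\rho-\rho^I\|_1\lesssim\sqrt\ve+\|V\|_1$. Hence $|\int\rho W|\lesssim\Lambda$, and Poincar\'e's inequality gives $\int\rho W^2\lesssim\int|\nabla W|^2+\Lambda^2$. Thus \eqref{glob} has a damping term, and $\|W(s)\|_2^2\lesssim\mu\Lambda+\Lambda^2$ for all $s\le t$. For $t\ge1$ we have $R\ge c$, so \eqref{L2} holds again.

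By \eqref{loc}, \eqref{L2} and monotonicity, $\mu\lesssim(\mu\Lambda)^{1/2}+\Lambda$. Hence $\mu\lesssim\Lambda$. Integrating \eqref{glob} gives the second assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
For small $\ve$, the term $\ve^{1/(2p)}\mu$ in the inequality $\mu\lesssim\Lambda$ can be absorbed. This leaves
\[
\mu(t)^p\lesssim\ve^{p/2}+\int_0^te^{-cs}\mu(s)^p\,ds .
\]
The kernel is integrable on $(0,\infty)$, so $\mu(t)\le C\sqrt\ve$. For small $\ve_0$ this is strictly stronger than \eqref{apriori}. Since $W$ is continuous and vanishes for $t\le\delta$, \eqref{apriori} persists and the solution is global. Now $\Lambda\lesssim\sqrt\ve$, and \eqref{propest} follows from Lemmas \ref{lem-V} and \ref{lem-W}. \qed

\subsection{Proof of Theorem \ref{thm1}}
Fix $\ve<\ve_0$ and let $\delta\to0$. The solutions above are uniformly bounded. We apply $L^p$ and Schauder estimates to the equation for $v$ and to \eqref{weps}. They show that a subsequence converges in $C^{2,1}$ on compact subsets of $\Ob\times(0,\infty)$. The limit $(w^\ve,v^\ve)$ solves \eqref{eqw} and satisfies \eqref{propest}. Put $u^\ve=w^\ve e^{v^\ve}$. By \eqref{propest} and \eqref{res}, $(u^\ve,v^\ve)$ takes the initial data in $L^1$. Moreover, uniformly on $\Ob\times(0,\infty)$,
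\[
v^\ve=\tilde P+O(\sqrt\ve),\qquad u^\ve=w^Ie^{\tilde P}+O(\sqrt\ve).
\]
This is the required expansion, with the profiles evaluated at $(x,d/\sqrt\ve,t)$. Near $\partial\Omega$, replacing $x$ by $\bar x$ costs at most $Cde^{-cd/\sqrt\ve}\lesssim\sqrt\ve$, by \eqref{layer}. Away from $\partial\Omega$ both versions of the layer terms are exponentially small. This proves \eqref{main}.

For uniqueness, let $(u_1,v_1)$ and $(u_2,v_2)$ be two solutions. Conservation of mass and the strong maximum principle give $u_i>0$ for $t>0$. Put $S=u_1+u_2$, $r=(u_1-u_2)/S$ and $Z=v_1-v_2$. On a bounded time interval, with a constant $M$ depending on the two solutions, direct computation gives
\begin{align*}
\frac d{dt}\int Sr^2&=-2\int S|\nabla r|^2+\int S(1-r^2)\nabla r\cdot\nabla Z\le M\int|\nabla Z|^2,\\
\frac d{dt}\int Z^2+2\ve\int|\nabla Z|^2&\le M\int(Z^2+Sr^2).
\end{align*}
The quantity $\int(Sr^2+M\ve^{-1}Z^2)$ tends to zero as $t\to0$. By Gronwall's inequality it vanishes identically. \qed

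\subsection{Proof of Theorem \ref{thm2}}
(i) Let $W=w^\ve-w^I$ and $\rho=e^{v^\ve}$. By \eqref{main} and \eqref{propest}, along a subsequence $W/\sqrt\ve\to w^1$ and $\cE_2^\ve/\sqrt\ve\to v^1$ weakly-$*$ in $L^\infty$. Also $\nabla W/\sqrt\ve\to\nabla w^1$ weakly in $L^2(\Omega\times(0,T))$, and $\rho\to\rho^I$ boundedly and pointwise in $\Omega$. On compact subsets of $\Omega$ the layer terms are $o(\sqrt\ve)$. Hence the bounded families $(\rho-e^{\tilde P})/\sqrt\ve$ and $\cE_1^\ve/\sqrt\ve$ converge weakly-$*$ to $\rho^Iv^1$ and $\rho^Iw^1+u^Iv^1$.

By \eqref{layer}, for each $t>0$ the functions $(e^{\tilde P}-\rho^I)/\sqrt\ve$ converge to $\beta\,dS$ as measures on $\Ob$, with uniformly bounded mass. The field $\nabla w^I$ is bounded, and it is continuous on $\Ob$ for $t>0$. We may therefore divide the identity
\[
\iint\big[\rho W+(\rho-\rho^I)w^I\big]\varphi_t=\iint\big[\rho\nabla W+(\rho-\rho^I)\nabla w^I\big]\cdot\nabla\varphi
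\]
by $\sqrt\ve$ and pass to the limit. This gives \eqref{first2}. In the same way we test
\[
(v^\ve-v^I)_t=\ve\Delta v^\ve-u^\ve(v^\ve-v^I)-v^I(u^\ve-u^I)
\]
with functions in $C_c^\infty(\Omega\times[0,\infty))$ and obtain \eqref{first1}.

It remains to prove uniqueness, which also gives convergence of the whole family. Let $(w^1,v^1)$ now be the difference of two solutions on $(0,T)$, and let $y(t)=\operatorname{ess\,sup}_{s\le t}\|w^1(s)\|_2$. By \eqref{first1}, $\|v^1(t)\|_2\le C_Tty(t)$ and $\|v^1_t\|_2\le C_Ty(t)$. As $|u^I_t|\lesssim1/\tau$, it follows that $\|(u^Iv^1)_t\|_2\le C_Ty(t)$. By \eqref{first2}, $(\rho^Iw^1)_t\in L^2(0,T;(H^1)')$ and $w^1(0)=0$. Testing with $w^1$ gives $y(t)^2\le C_T\int_0^ty^2$, so $y=0$.

(ii) Both $u^\ve$ and $u^I$ have mass $\int u_0$. Hence $\int\cE^\ve_1$ is minus the integral of the layer term. In normal coordinates the Jacobian is $1+O(d)$, so \eqref{layer} gives $\int\cE_1^\ve=-\sqrt\ve\,m(t)+O(\ve)$. By Lemmas \ref{lem-outer} and \ref{lem-layer} and dominated convergence,
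\[
\lim_{t\to\infty}m(t)=|\partial\Omega|\,\bar u\int_0^\infty(e^{\Psi}-1)\,dz>0 .
\]

(iii) If $v_0\le v_*$ on $\partial\Omega$, then $v_*-v^I>0$ there for $t>0$. The maximum principle gives $v^B>0$ for $x\in\partial\Omega$, and so $m(t)>0$. Suppose also that $v_0>0$ a.e., and that $v^1=0$ on $\Omega\times(0,T)$. Then \eqref{first1} gives $u^1=0$ there, which contradicts $\int u^1=-m$. So $v^1\ne0$ on $\Omega\times(0,T)$, and weak-$*$ lower semicontinuity of the norm completes the proof. \qed

\appendix
\section{Some analytic tools}

We choose $R_0\le1/2$ so small that, for $R\le4R_0$ and $x_0\in\Ob$, the set $\Omega_R(x_0)$ is star-shaped with respect to a ball of radius $R/8$. Then $|\Omega_R|$ is comparable to $R^n$, and the scaled Poincar\'e and Sobolev inequalities hold on $\Omega_R$ with uniform constants. We also use Hardy's inequality $\|f/d\|_p\lesssim\|\nabla f\|_p$ for $f\in W^{1,p}_0(\Omega)$.

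The following linear facts are standard; see \cite{LSU,Lieb,DHP}. For $0<t\le1$ the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\begin{gathered}
\|\nabla e^{t\Delta}f\|_\infty\lesssim t^{-1/2}\|f\|_\infty,\qquad\|e^{t\Delta}\nabla\cdot f\|_1\lesssim t^{-1/2}\|f\|_1,\\
t^{-1/2}\|e^{t\Delta}f-f\|_\infty+\|\nabla e^{t\Delta}f\|_\infty+t^{1/2}\|D^2e^{t\Delta}f\|_p\lesssim\|f\|_{W^{1,\infty}} .
\end{gathered}
\end{equation}
Here $e^{t\Delta}\nabla\cdot{}$ denotes the adjoint of $-\nabla e^{t\Delta}$. If $R\le R_0$ and $Y$ solves the heat equation in $Q_R(x_0,t_0)$ with $\partial_\nu Y=0$ on $\partial\Omega\cap B_R(x_0)$, then
\begin{equation}\label{caloric}
\sup_{\Omega_{R/2}}|\nabla Y(\cdot,t_0)|\lesssim R^{-1}\av{|Y|}_{Q_R}.
\end{equation}
Maximal $L^p$ regularity holds for $\partial_t-\Delta+1$ with Neumann conditions and for $\partial_t-\Delta$ with Dirichlet conditions, with constants independent of the length of the time interval. Rescaling time in the Dirichlet case gives
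\begin{equation}\label{maxreg}
\|Y_t\|_{L^p(\Omega\times(s,t))}\le C\|Y_t-\ve\Delta Y\|_{L^p(\Omega\times(s,t))}\qquad\text{if }Y|_{\partial\Omega}=0,\ Y(\cdot,s)=0,
\end{equation}
with $C$ independent of $\ve$, $s$ and $t$.

The last tool is De Giorgi's local bound (cf.\ \cite{LSU}). We include the proof because the weight depends on time.

\begin{lemma}\label{lem-DG}
Let $R\le R_0$. Let $Y,\rho\in C(\overline{Q_R})\cap H^1(Q_R)$ with $1\le\rho\le e^K$, and let $0\le H\in L^p(Q_R)$. Suppose that
\[
\int_\Omega\Big(\rho Y_t\varphi+\rho\nabla Y\cdot\nabla\varphi+\tfrac12(\rho_t)_+Y_+\varphi\Big)\le\int_\Omega H\Big(|\nabla\varphi|+\frac\varphi R\Big)
\]
for a.e.\ $t$ and all $0\le\varphi\in H^1(\Omega)$ vanishing outside $B_R(x_0)$. Then
\[
Y(x_0,t_0)\le C\av{Y_+^2}_{Q_R}^{1/2}+CR\av{H^p}_{Q_R}^{1/p}.
\]
\end{lemma}

\begin{proof}
Rescale to $R=1$, and let $\ell>\|H\|_{L^p(Q_1)}$. Put
\[
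Y_j=\big(Y-\ell(1-2^{-j})\big)_+,\qquad Q^j=Q_{(1+2^{-j})/2},\qquad b_j=\ell^{-2}\iint_{Q^j}Y_j^2 .
\]
The set $A_j=Q^j\cap\{Y_{j+1}>0\}$ has measure at most $4^{j+1}b_j$. Test with $Y_{j+1}\zeta^2$, where $\zeta$ is a parabolic cut-off for $Q^{j+1}\subset Q^j$, not required to vanish on $\partial\Omega$. Since $\rho_tY_{j+1}^2\le(\rho_t)_+Y_+Y_{j+1}$, we get
\[
\sup_t\int(Y_{j+1}\zeta)^2+\iint|\nabla(Y_{j+1}\zeta)|^2\lesssim4^j\ell^2b_j+\ell^2|A_j|^{1-2/p}.
\]
The embedding of $L^\infty_tL^2_x\cap L^2_tH^1_x$ in $L^{2(n+2)/n}$ and H\"older's inequality give
\[
b_{j+1}\le C^{j+1}\big(b_j+b_j^{1-2/p}\big)b_j^{2/(n+2)} .
\]
As $p>n+2$, we have $b_j\to0$ if $b_0$ is small. This is the case when $\ell\ge C\|Y_+\|_{L^2(Q_1)}$, and then $Y\le\ell$ on $Q_{1/2}$.
\end{proof}

\end{document}
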